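\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\adm}{\mathrm{adm}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\Wreach}{\mathrm{WReach}}
\newcommand{\Sreach}{\mathrm{SReach}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\minor}{\preccurlyeq}

\title{Uniform Orders on Classes with an\\
Excluded Topological Minor: a Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalised colouring numbers extend the degeneracy of a graph from
edges to paths of length at most $r$. Kreutzer, Pilipczuk, Rabinovich and
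Siebertz proved that a graph with no $K_k$ topological minor has one vertex
order, computable in polynomial time, whose $r$-admissibility is $\Oof_k(r)$
for all $r$ at once. Their proof rests on the structure theorem of Grohe and
Marx. We give a one-page counting proof, which needs only the classical fact
that such graphs have bounded average degree. The order has
$r$-admissibility $\Oof(k^6r)$, and an order of this quality can be computed
in time $\Oof(k^2n^4)$. Finally, the same count shows that every graph has
one order whose $r$-admissibility is, for every $r$, at most linear in $r$
and cubic in the density of its depth-$(r-1)$ topological minors.
\end{abstract}

\section{Introduction}

A graph has \emph{colouring number} at most $d$ if its vertices can be
ordered so that each has fewer than $d$ smaller neighbours. To build such an
order, it is enough to find in every non-empty vertex set $S$ a vertex with
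fewer than $d$ neighbours in $S$: this vertex is put last, and the rest of
$S$ is ordered in the same way.

Replacing edges by paths of length at most $r$ leads to the
\emph{generalised colouring numbers}: the numbers $\col_r$ and $\wcol_r$ of
Kierstead and Yang~\cite{KY}, and the $r$-admissibility $\adm_r$, studied by
Dvo\v{r}\'ak~\cite{Dv}. By a theorem of Zhu~\cite{Zhu}, they characterise
the classes of bounded expansion of Ne\v{s}et\v{r}il and Ossona de
Mendez~\cite{NO}. Each of them is a minimum over all vertex orders, and an
order that is good for one radius may be poor for another. An order that is
good for all radii is called \emph{uniform}.

Kreutzer, Pilipczuk, Rabinovich and Siebertz~\cite{KPRS} proved that every
$n$-vertex graph excluding $K_k$ as a topological minor has an order,
computable in time $\Oof(n^5)$, whose $r$-admissibility is at most
$\gamma r$ for all $r\geq 1$, where $\gamma$ depends only on $k$. Adapting a
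construction for excluded minors~\cite{HOQRS}, they partition the graph into
subtrees of breadth-first search trees. They then locate the clique minors
formed by these subtrees in the tree decomposition of Grohe and
Marx~\cite{GM}. The survey of Siebertz~\cite[Corollary~4.27]{Sie} obtains
the bound $\adm_r(G)\in\Oof(k^4r)$ from the quantitative form of that
decomposition theorem, due to Erde and Wei\ss{}auer~\cite{EW}.

Uniform orders are now known to exist much more widely. Van den Heuvel and
Kierstead~\cite{HK} constructed them on all classes of bounded expansion,
with bounds that are at least exponential in $r$, and a simple proof of
their existence is given in~\cite{Sie}. A recent preprint~\cite{SC} bounds
$\col_r$ in terms of the densities of shallow minors, with one order for all
radii.\footnote{We could consult \cite{Sie} and \cite{SC} only in part, and
have not compared their constructions of uniform orders with the one given
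here.} A bound on $\col_r$ cannot, however, give linear admissibility in our
setting, because $\col_r$ grows exponentially already on graphs of bounded
degree~\cite{GKRSS}.

In this paper we prove the theorem of Kreutzer et al., with the linear bound
and the algorithm, by the elimination procedure of the first paragraph. We
show that in any vertex set $S$, at most a $1/(2r)$ fraction of the vertices
send too many disjoint paths of length at most $r$ to the rest of $S$.
Summing over $r=1,2,4,\ldots$ leaves a vertex that is good for all radii. No
tree decomposition, clique minor or structure theorem is involved.

The closest earlier argument is that of Grohe, Kreutzer, Rabinovich,
Siebertz and Stavropoulos~\cite[Theorem~3.1]{GKRSS}, who obtain a linear
bound with an order that depends on $r$. From them we take the device of
packing short paths greedily and passing to an independent set. The
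elimination procedure for admissibility is due to Dvo\v{r}\'ak~\cite{Dv},
and summable weights on the radii already appear in~\cite{HK}. What we add
is to pack paths only between the \emph{bad} vertices of $S$, instead of
between all of its vertices. This change makes the fraction of bad vertices
decay like $1/r$. As a by-product, the bound of Grohe et al.\ is attained,
up to a constant factor, by a single order of an arbitrary graph.

\section{Preliminaries}

\subparagraph*{Notation.}
Graphs are finite, simple and undirected. The length of a path counts its
edges. The radius $r$ is always a positive integer; for $r=0$ there is
nothing to bound, as all the colouring numbers equal $1$ under every order.
A graph is \emph{$c$-degenerate} if each of its non-empty subgraphs has
minimum degree at most $c$. By repeatedly deleting a vertex of minimum
degree, one sees that a $(d-1)$-degenerate graph $H$ has at most $d|V(H)|$
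edges and is $d$-colourable. In particular, it has an independent set of
size at least $|V(H)|/d$.

\subparagraph*{Generalised colouring numbers.}
Let $v\in S\subseteq V(G)$. A \emph{$v$--$S$ fan} is a set of paths from $v$
to $S\setminus\{v\}$, any two of which have only $v$ in common. We write
$b_r(S,v)$ for the largest size of a $v$--$S$ fan whose paths have length at
most $r$. This number is non-decreasing in $r$. For a linear order $L$ of
$V(G)$, the \emph{$r$-admissibility} of $v$ is
\[
  \adm_r[G,L,v]:=1+b_r(\{u : u\leq_L v\},v),
\]
where the summand $1$ counts the path of length $0$, as in~\cite{KPRS}.

The set $\Wreach_r[G,L,v]$ consists of the vertices $u$ joined to $v$ by a
path of length at most $r$ on which $u$ is the smallest vertex. Requiring in
addition that all internal vertices be larger than $v$ defines its subset
$\Sreach_r[G,L,v]$. The numbers $\adm_r(G)$, $\col_r(G)$ and $\wcol_r(G)$
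arise from $\adm_r[G,L,v]$, $|\Sreach_r[G,L,v]|$ and $|\Wreach_r[G,L,v]|$ by
maximising over $v$ and then minimising over $L$. The following standard
lemma is the reason why it suffices to study admissibility.

\begin{lemma}[Dvo\v{r}\'ak~\cite{Dv}]\label{lem:wcol}
If an order $L$ satisfies $\adm_r[G,L,v]\leq a$ for all $v\in V(G)$, then
it satisfies $|\Wreach_r[G,L,v]|\leq a^r$ for all $v\in V(G)$.
\end{lemma}

\subparagraph*{Topological minors.}
A graph $H$ is a \emph{topological minor} of $G$, written $H\minor^t G$, if
$V(H)$ can be identified with a subset of $V(G)$ and the edges $uv$ of $H$
can be realised by $u$--$v$ paths in $G$ that are pairwise internally
disjoint and have no internal vertex in $V(H)$. If these paths have length
at most $2s+1$, then $H$ is a \emph{depth-$s$ topological minor}, written
$H\minor^t_s G$. The relation $\minor^t$ is transitive and includes the
subgraph relation.

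\begin{theorem}[Mader~\cite{Mad}; Bollob\'as and Thomason~\cite{BT},
Koml\'os and Szemer\'edi~\cite{KS}]\label{thm:mader}
For every $k$ there is an integer $d(k)\geq 2$ such that every graph of
average degree at least $d(k)$ has $K_k$ as a topological minor. One can
take $d(k)\in\Oof(k^2)$.
\end{theorem}

Consequently, if $K_k\not\minor^t G$, then all topological minors of $G$ are
$(d(k)-1)$-degenerate. The existence of $d(k)$, due to Mader, is a short
textbook induction~\cite[Section~3.5]{Die}, and it is all we need to recover
the theorem of~\cite{KPRS}. The quadratic estimate only improves the
dependence on $k$.

\section{A uniform order by counting}\label{sec:uniform}

\subparagraph*{Construction.}
Let $G$ be a graph on $n$ vertices. For $v\in S\subseteq V(G)$, let
\[
  \mu(S,v):=\max_{r\geq 1}\ \frac{b_r(S,v)}{r}.
\]
The maximum exists because $b_r(S,v)$ is constant for $r\geq n$. Put
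$S_n:=V(G)$. For $i=n,\ldots,1$, choose $v_i\in S_i$ with $\mu(S_i,v_i)$
minimum and put $S_{i-1}:=S_i\setminus\{v_i\}$. Let $L$ be the order
$v_1<_L\cdots<_L v_n$, so that $\adm_r[G,L,v_i]=1+b_r(S_i,v_i)$.

\subparagraph*{Analysis.}
We need one lemma, which bounds the number of vertices of $S$ that have a
large fan. Its essential feature is that $r$ multiplies $|A|$ and not $|S|$.

\begin{lemma}\label{lem:count}
Let $r,d,t$ be positive integers such that every $H\minor^t_{r-1}G$ is
$(d-1)$-degenerate. If $A\subseteq S\subseteq V(G)$ and $b_r(S,v)\geq t$ for
all $v\in A$, then
\[
  t|A|\leq d^2|S|+2d^3r|A|.
\]
\end{lemma}

We first derive the main theorem from it.

\begin{theorem}\label{thm:main}
Let $K_k\not\minor^t G$ and let $d=d(k)$. Then for all $v\in V(G)$ and all
$r\geq1$, the order $L$ satisfies
\[
  \adm_r[G,L,v]\leq 6d^3r
  \qquad\text{and}\qquad
  |\Wreach_r[G,L,v]|\leq(6d^3r)^r.
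\]
\end{theorem}

\begin{proof}
Let $S\subseteq V(G)$ be non-empty. For $q\in\{1,2,4,8,\ldots\}$, let $A_q$
be the set of all $v\in S$ with $b_q(S,v)\geq 3d^3q$. By
Theorem~\ref{thm:mader} we may apply Lemma~\ref{lem:count} with radius $q$
and $t=3d^3q$. It gives $d^3q|A_q|\leq d^2|S|$, and hence
\[
  |A_q|\leq\frac{|S|}{dq}\leq\frac{|S|}{2q}.
\]
Thus only finitely many of the sets $A_q$ are non-empty, and together they
have fewer than $(\frac12+\frac14+\cdots)|S|=|S|$ elements. Choose $v\in S$
that lies in none of them. Given $r\geq 1$, let $q$ be the power of two with
$r\leq q<2r$. Then $b_r(S,v)\leq b_q(S,v)<3d^3q<6d^3r$. We have shown that
\begin{equation}\label{eq:good}
  \min_{v\in S}\mu(S,v)<6d^3
  \qquad\text{for every non-empty } S\subseteq V(G).
\end{equation}
In particular, $b_r(S_i,v_i)<6d^3r$ for all $i$ and $r$. Both sides are
integers, so the first bound follows. The second follows from it by
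Lemma~\ref{lem:wcol}.
\end{proof}

It remains to prove the lemma. For $A=S$, the argument below is essentially
the one in~\cite{GKRSS}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Start with $X:=S$ and with the edgeless graph $H$ on $A$. Call a path of $G$
\emph{free} if it has length at most $2r-1$ and no internal vertex in the
current set $X$. As long as a free path joins two distinct vertices
$u,v\in A$ with $uv\notin E(H)$, add the edge $uv$ to $H$ and add the
internal vertices of that path to $X$.

When this process stops, the chosen paths show that $H\minor^t_{r-1}G$.
Hence $H$ has at most $d|A|$ edges, each of which added fewer than $2r$
vertices to $X$. Let $I$ be a largest independent set of $H$. Then
\begin{equation}\label{eq:sizes}
  |X|\leq|S|+2dr|A|
  \qquad\text{and}\qquad
  |A|\leq d|I|.
\end{equation}
Since the process has stopped, no free path joins two distinct vertices
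of~$I$.

For each $v\in I$, take a $v$--$S$ fan of $t$ paths of length at most $r$.
Cut each path at its first vertex in $X\setminus\{v\}$, which exists because
$S\subseteq X$. We obtain $t|I|$ free paths of length at most $r$. They
start in $I$, and therefore end in $X\setminus I$. Two of them with the same
start have no other common vertex. Two of them with different starts
$u,v\in I$ have no common internal vertex: otherwise the union of their
initial segments up to that vertex would contain a free $u$--$v$ path.

So the $t|I|$ paths are pairwise internally disjoint, meet $X$ exactly in
their endpoints, and join pairwise different pairs of vertices. They realise
a depth-$(r-1)$ topological minor of $G$ with vertex set $X$ and $t|I|$
edges. Hence $t|I|\leq d|X|$, and~\eqref{eq:sizes} gives
\[
  t|A|\leq dt|I|\leq d^2|X|\leq d^2|S|+2d^3r|A|,
\]
as required.
\end{proof}

\subparagraph*{Running time.}
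To make the construction efficient, we approximate $\mu$ by bounding the
total length of a fan instead of the length of each of its paths. This turns
the choice of $v_i$ into a flow problem.

\begin{theorem}\label{thm:alg}
Given a graph $G$ with $n$ vertices and $m$ edges, one can compute in time
$\Oof((n+m)n^3)$ an order $L'$ with the following property. If
$K_k\not\minor^tG$, then $\adm_r[G,L',v]\leq 12\,d(k)^3r$ for all
$v\in V(G)$ and all $r\geq 1$.
\end{theorem}

\begin{proof}
Fix $v\in S\subseteq V(G)$. For each $t\geq1$ for which there is a $v$--$S$
fan with $t$ paths, let $\lambda_t$ be the least total length of such a fan.
Let $\rho(S,v)$ be the maximum of $t^2/\lambda_t$ over these $t$, or $0$ if
there is none. We claim that
\begin{equation}\label{eq:approx}
  \mu(S,v)\leq\rho(S,v)\leq2\mu(S,v).
\end{equation}
If $t=b_r(S,v)\geq1$, then $\lambda_t\leq tr$, so $t/r\leq t^2/\lambda_t$.
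This proves the first inequality. For the second, let
$\ell_1\leq\cdots\leq\ell_t$ be the path lengths in a fan attaining
$\lambda_t$. Its $j$ shortest paths show that
$j\leq b_{\ell_j}(S,v)\leq\mu(S,v)\,\ell_j$. Summing over $j$ gives
$t^2/2\leq\mu(S,v)\,\lambda_t$.

Let $L'$ be the order obtained by running the construction with $\rho$ in
place of $\mu$. If $K_k\not\minor^tG$, then by~\eqref{eq:good}
and~\eqref{eq:approx} each chosen vertex satisfies
$\mu(S_i,v_i)\leq\rho(S_i,v_i)<12\,d(k)^3$. This gives the stated bound.

To compute $\rho(S,v)$, split each vertex $u$ into an arc $u^-u^+$ of
cost~$0$, and replace each edge $uw$ by arcs $u^+w^-$ and $w^+u^-$ of
cost~$1$. Delete $v^-$ and make $v^+$ the source. For each
$u\in S\setminus\{v\}$, add an arc of cost $0$ from $u^+$ to a new sink. Give
all arcs capacity~$1$. Then $\lambda_t$ is the minimum cost of an integral
flow of value $t$. The successive shortest path
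algorithm~\cite[Section~9.7]{AMO} finds these costs for all $t$ with at most
$\deg(v)+1$ runs of Dijkstra's algorithm, each taking time $\Oof(n^2)$.
Summing over $v\in S$, each of the $n$ steps of the construction takes time
$\Oof((n+m)n^2)$.
\end{proof}

The algorithm does not need to know $k$. Its running time is $\Oof(n^5)$ on
all graphs. If $K_k\not\minor^tG$, then $m\leq d(k)n$ and the running time
is $\Oof(k^2n^4)$.

\section{Uniform orders for arbitrary graphs}\label{sec:general}

Lemma~\ref{lem:count} refers only to topological minors of depth $r-1$, so
it is useful even when no topological minor is excluded. Let
$\widetilde\nabla_s(G)$ be the maximum of $|E(H)|/|V(H)|$ over all non-empty
$H\minor^t_sG$. Grohe et al.~\cite{GKRSS} bound $\adm_r(G)$ by a function
linear in $r$ and cubic in $\widetilde\nabla_{r-1}(G)$. To attain such a
bound with one order, we group the radii by the value of the bound.

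\begin{theorem}\label{thm:general}
Every graph $G$ has an order $L$ such that for all $v\in V(G)$ and all
$r\geq1$,
\[
  \adm_r[G,L,v]\leq 14\,r\,\bigl(2\widetilde\nabla_{r-1}(G)+1\bigr)^3.
\]
\end{theorem}

\begin{proof}
Let $d_r:=\lfloor2\widetilde\nabla_{r-1}(G)\rfloor+1$ and $f(r):=rd_r^3$.
Every $H\minor^t_{r-1}G$ is $(d_r-1)$-degenerate. It suffices to find in
each non-empty $S\subseteq V(G)$ a vertex $v$ with $b_r(S,v)<14f(r)$ for all
$r$, as we can then put $v$ last in $S$ and continue with $S\setminus\{v\}$.

Suppose instead that every $v\in S$ has a radius $r_v$ with
$b_{r_v}(S,v)\geq14f(r_v)$. Then $S$ is the union of the sets
\[
  B_j:=\{v\in S : 2^j\leq f(r_v)<2^{j+1}\},\qquad j\geq0.
\]
Consider a non-empty $B_j$, and let $r$ be the largest $r_v$ with
$v\in B_j$. Every $v\in B_j$ satisfies $b_r(S,v)\geq14\cdot2^j\geq7f(r)$.
Lemma~\ref{lem:count} with $d=d_r$ and $t=7f(r)$ gives $5rd_r|B_j|\leq|S|$.
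Since $(rd_r)^3\geq f(r)\geq2^j$, we get $|B_j|\leq2^{-j/3}|S|/5$. Finally,
$2^{-1/3}<4/5$ implies $\sum_{j\geq0}2^{-j/3}<5$. Hence
$\sum_j|B_j|<|S|$, a contradiction.
\end{proof}

On a class of bounded expansion, the density of depth-$s$ minors is by
definition bounded by a function of $s$, and hence so is
$\widetilde\nabla_s$. With Lemma~\ref{lem:wcol}, we recover the following
result, which was suggested as a conjecture in~\cite{KPRS}.

\begin{corollary}[van den Heuvel and Kierstead~\cite{HK}]
For every class $\mathcal C$ of bounded expansion there is a function $g$
such that each $G\in\mathcal C$ has an order $L$ with
$|\Wreach_r[G,L,v]|\leq g(r)$ for all $v\in V(G)$ and all $r\geq 1$.
\end{corollary}

\section{Conclusions}

Uniform orders of linear admissibility on graphs that exclude a topological
minor come from edge density alone. The dependence on $r$ can be improved by
at most a logarithmic factor, since a construction of Dvo\v{r}\'ak and
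Siebertz gives planar graphs of $r$-admissibility $\Omega(r/\log r)$;
see~\cite{NPW}. The dependence on $k$ is left unspecified in~\cite{KPRS}.
Ours is $\Oof(k^6)$, whereas the structural approach bounds $\adm_r(G)$ by
$\Oof(k^4r)$~\cite{Sie}. It would be interesting to reach that bound by
counting.

Kreutzer et al.\ also use the trees underlying their order for
model-checking successor-invariant first-order formulas. We have not
revisited this application, which has since been extended to all classes of
bounded expansion~\cite{HKPQRS}.

\end{document}
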